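\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Sp}{Sp}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title{Closed ideals of Beurling algebras with countable hull:\\ a proof by eigenvectors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $A_\omega(\T)$ be a Beurling algebra whose weight satisfies $\omega(n)=(1+n)^s$ for $n\ge0$, with $\omega(-n)/(1+n)^s$ non-decreasing and $\log\omega(-n)=o(\sqrt n)$. Agrafeuil proved that a closed ideal $I$ of $A_\omega(\T)$ with countable hull coincides with the ideal $J$ defined by the same orders of vanishing. We give a short, self-contained proof. If $J/I$ were non-zero, multiplication by $z$ would have an eigenvector in it, and an averaging estimate shows that it has none. We also recover his results on ideals of $A_s^+(\T)$ and on operators with countable spectrum.
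\end{abstract}

\section{Introduction}

Let $\D$ be the open unit disc, $\T$ its boundary and $\alpha$ the function $z\mapsto z$. A \emph{weight} is a map $\omega:\Z\to[1,\infty)$ with $\omega(m+n)\le\omega(m)\omega(n)$. It defines the Banach algebra
$$
A_\omega(\T)=\Big\{f\in\mathcal C(\T):\ \|f\|_\omega=\sum_{n\in\Z}|\hat f(n)|\,\omega(n)<\infty\Big\}.
$$
Throughout, $s\ge0$ is real, $p=[s]$ is its integer part, and countable sets may be finite or empty. We consider the conditions
$$
\omega(n)=(1+n)^s\ \ (n\ge0),\qquad \big(\omega(-n)/(1+n)^s\big)_{n\ge0}\ \text{is non-decreasing},\eqno(W_s)
$$
$$
\omega(-n)=O(e^{\e\sqrt n})\quad(n\to+\infty)\quad\text{for every }\e>0.\eqno(A)
$$
Under $(W_s)$, the algebra $A_\omega(\T)$ embeds continuously in $\mathcal C^p(\T)$. For a closed ideal $I$ and $0\le j\le p$, put
$$
h^j(I)=\{\lambda\in\T:\ f(\lambda)=\dots=f^{(j)}(\lambda)=0\ \text{for all }f\in I\}.
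$$
When $\omega(n)=(1+|n|)^s$, the norm is written $\|\cdot\|_s$, and $A_s^+(\T)$ is the subalgebra of functions with $\hat f(n)=0$ for $n<0$. We regard these as functions on $\overline\D$. For a non-zero closed ideal $I$ of $A_s^+(\T)$, the sets $h^j_+(I)$ are defined as above with $\overline\D$ in place of $\T$, and $S_I$ is the greatest common inner divisor of the non-zero elements of $I$.

The main theorem of Agrafeuil's paper \cite[Th\'eor\`eme 3.2]{Ag} says that, if $\omega$ satisfies $(W_s)$ and $(A)$ and $h^0(I)$ is countable, then $I$ equals
$$
J=\{f\in A_\omega(\T):\ f^{(j)}=0\ \text{on }h^j(I)\ \text{for }0\le j\le p\}.
$$
Earlier, Atzmon \cite{At} had treated one-point hulls and Zarrabi \cite{Z1} the case $s=0$. The proof in \cite{Ag} first establishes a strong analytic Ditkin condition, by means of three computational lemmas and estimates for derivatives of powers of a rational function. It then uses regularity of the algebra and division ideals to localize, quotes Atzmon's description of the primary ideals, and argues separately on $h^0(I)\setminus h^p(I)$ and on $h^p(I)$. The analytic Ditkin condition also underlies the results of Bennett and Gilbert \cite{BG} and of Agrafeuil and Zarrabi \cite{AZ} on algebras of holomorphic functions.

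We prove the theorem (Theorem \ref{main}) by studying one operator, multiplication by $\alpha$ on $J/I$. If $J\ne I$, its spectrum has an isolated point, which is an eigenvalue by Lemma \ref{eigen}. On the other hand, a polynomial acts on an eigenvector as a scalar. To rule out eigenvectors it is therefore enough to find polynomials that are close to $1$ at a single point and make a given function small. Lemma \ref{average} obtains them from one application of Taylor's formula. These two lemmas are all that the proof needs. It uses neither regularity nor the description of primary ideals, and it treats all points of the hull alike. The only results quoted are elementary spectral theory and the Phragm\'en--Lindel\"of principle.

Several ingredients have a history. Lemma \ref{eigen} is a consequence of Atzmon's extension \cite{At} of the Gelfand--Hille theorem. We prove it in full, by the classical entire-function method (see \cite{Ze}). Lemma \ref{average} is a Ditkin-type statement that replaces \cite[Proposition 2.4]{Ag}, and dilating a fixed kernel is a device familiar from the proof of Wiener's Tauberian theorem. Removing isolated points goes back to Ditkin and Shilov. Producing an eigenvector at such a point and then excluding it is the scheme of the stability theorem of Lyubich and V\~u \cite{LV}; see Basit and Pryde \cite{BP} for related ergodic arguments with polynomial weights. What we contribute is the use of this scheme on $J/I$, together with the direct estimate that makes it work for every $s$.

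The remainder of the paper is not needed for the main theorem. It derives the two applications announced in \cite{Ag}. The first (Theorem \ref{plus}) describes the closed ideals of $A_s^+(\T)$ with $S_I=1$ and countable hull. The second concerns invertible operators $T$ on complex Banach spaces such that
\begin{equation}\label{growth}
\|T^n\|=O(n^s),\qquad \|T^{-n}\|=O(e^{\e\sqrt n})\ \text{ for every }\e>0\qquad(n\to+\infty).
\end{equation}
For a closed set $E\subset\T$, let $P(s,t,E)$ be the assertion that \eqref{growth} and $\Sp T\subset E$ together imply $\|T^{-n}\|=O(n^t)$. Zarrabi \cite{Z2} proved $P(0,0,E)$ for countable $E$. For general $s$, the relevant conditions are Carleson's condition
$$
\int_0^{2\pi}\log^+\frac1{d(e^{i\theta},E)}\,d\theta<\infty\eqno(C)
$$
and the condition of Alexander, Taylor and Williams \cite{ATW}: for some $C_1,C_2>0$ and all arcs $L\subset\T$, of length $|L|$,
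$$
\frac1{|L|}\int_L\log^+\frac1{d(e^{i\theta},E)}\,d\theta\le C_1\log\frac1{|L|}+C_2.\eqno(ATW)
$$
Theorem \ref{operators} relates them to $P(s,t,E)$.

\section{Averaging polynomials in $A_\omega(\T)$}

This section contains the one estimate in $A_\omega(\T)$ that we need. For $f\in\mathcal C^p(\T)$ and $\lambda\in\T$, let $\nu_\lambda(f)$ be the least $j\le p$ with $f^{(j)}(\lambda)\ne0$, and put $\nu_\lambda(f)=p+1$ if there is none. This order is the same whether we differentiate in $z$ or in $\arg z$. By Leibniz's rule,
$$
\nu_\lambda(fg)=\min\big(\nu_\lambda(f)+\nu_\lambda(g),\,p+1\big).
$$

\begin{lemma}\label{average}
Let $\omega$ be a weight satisfying $(W_s)$, and let $\lambda\in\T$. There are polynomials $g_N$ in $\alpha$ such that $g_N(\lambda)\to1$ and $\|g_Nf\|_\omega\to0$ for every $f\in A_\omega(\T)$ with $\nu_\lambda(f)=p+1$.
\end{lemma}

\begin{proof}
Rotations preserve the norm, so assume $\lambda=1$. By $(W_s)$, we have $\omega(k)\ge(1+|k|)^s$ for all $k$, and $(\omega(-n))_{n\ge0}$ is non-decreasing. Considering $n<0$ and $n\ge0$ in turn gives
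\begin{equation}\label{weight}
\omega(n)\le3^s\omega(k)\qquad\text{whenever }k\le n\le3|k|.
\end{equation}
Fix $\chi\in\mathcal C^\infty(\R)$ supported in $[1,2]$ with $\int\chi=1$, and set
$$
g_N=\frac1N\sum_n\chi\Big(\frac nN\Big)\alpha^n,\qquad
r(x,y)=\chi(x-y)-\sum_{j=0}^p\chi^{(j)}(x)\frac{(-y)^j}{j!}.
$$
The numbers $g_N(1)$ are Riemann sums, and they tend to $1$. The hypothesis on $f$ means that $\sum_k\hat f(k)k^j=0$ for $0\le j\le p$. Hence
$$
\widehat{g_Nf}(n)=\frac1N\sum_k\hat f(k)\,\chi\Big(\frac{n-k}N\Big)=\frac1N\sum_k\hat f(k)\,r\Big(\frac nN,\frac kN\Big),
$$
and so
$$
\|g_Nf\|_\omega\le\sum_k|\hat f(k)|\,D_N(k),\qquad\text{where}\quad D_N(k)=\frac1N\sum_n\Big|r\Big(\frac nN,\frac kN\Big)\Big|\,\omega(n).
$$
Below, $C$ denotes constants depending only on $s$ and $\chi$.

If $|k|\le N$, only the indices $0\le n\le3N$ contribute to $D_N(k)$. Taylor's formula gives $|r(x,y)|\le C|y|^{p+1}$, so
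$$
D_N(k)\le CN^s(|k|/N)^{p+1}\le C\omega(k)\,(|k|/N)^{p+1-s}.
$$

If $|k|>N$, we bound the terms of $r$ separately. The first vanishes unless $k+N\le n\le k+2N$, so by \eqref{weight} it contributes at most $C\omega(k)$. The others vanish unless $N\le n\le2N$, and they contribute at most $CN^s(|k|/N)^p\le C|k|^s\le C\omega(k)$.

Since $p+1>s$, we conclude that $D_N(k)\le C\omega(k)$ for all $N$ and $k$, and that $D_N(k)\to0$ for each fixed $k$. Dominated convergence finishes the proof.
\end{proof}

\section{Closed ideals of $A_\omega(\T)$ and of $A_s^+(\T)$}

We first prove the part of Atzmon's theorem that we use. We need the Phragm\'en--Lindel\"of principle in the following form \cite[\S5.62]{Ti}. Let $H$ be holomorphic in a sector of opening $\pi/\gamma$ and continuous on its closure. If $|H|\le M$ on the sides and $H(w)=O(e^{\delta|w|^\gamma})$ for every $\delta>0$, then $|H|\le M$ in the whole sector.

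\begin{lemma}\label{eigen}
If an invertible operator $T$ satisfies \eqref{growth}, then every isolated point of $\Sp T$ is an eigenvalue.
\end{lemma}

\begin{proof}
By \eqref{growth}, $\Sp T\subset\T$, so we may assume that the point is $1$. For small $\delta>0$ put
$$
F(z)=\frac1{2\pi i}\int_{|\zeta-1|=\delta}\zeta^z(\zeta-T)^{-1}\,d\zeta,
$$
using the principal branch of $\zeta^z$. This entire function does not depend on $\delta$, so $\|F(z)\|=O(e^{2\delta|z|})$ for every $\delta>0$. Its value $F(0)$ is the Riesz projection at $1$, which is non-zero. Cauchy's theorem gives
\begin{equation}\label{shift}
F(z+1)=TF(z).
\end{equation}
As $F$ is bounded on $[0,1]$, \eqref{growth} and \eqref{shift} yield
$$
\|F(x)\|\le M(1+x)^s,\qquad\|F(-x)\|\le C_\e e^{\e\sqrt x}\qquad(x\ge0,\ \e>0).
$$
For $\e>0$ and a linear functional $\ell$ of norm at most $1$, consider
$$
H(w)=e^{i\e w}(w+i)^{-2s}\,\ell\big(F(w^2)\big)\qquad(\operatorname{Im}w\ge0).
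$$
Then $|H|\le M$ on $\R$, $|H|\le C_\e$ on the positive imaginary axis, and $H(w)=O(e^{2\delta|w|^2})$ for every $\delta>0$. Phragm\'en--Lindel\"of in the two quadrants shows that $H$ is bounded. In the half-plane, it then gives $|H|\le M$.

Letting $\e\to0$, we obtain $\|F(w^2)\|\le M|w+i|^{2s}$ for $\operatorname{Im}w\ge0$. Every complex number is such a square, so $F$ is a polynomial by Liouville's theorem. Its leading coefficient $Q\ne0$ satisfies $TQ=Q$ by \eqref{shift}. Any non-zero vector in the range of $Q$ is an eigenvector.
\end{proof}

\begin{theorem}\label{main}
Let $\omega$ be a weight satisfying $(W_s)$ and $(A)$. Every closed ideal $I$ of $A_\omega(\T)$ with $h^0(I)$ countable is equal to
$$
J=\{f\in A_\omega(\T):\ f^{(j)}=0\ \text{on }h^j(I)\ \text{for }0\le j\le p\}.
$$
\end{theorem}

\begin{proof}
A function $f$ belongs to $J$ exactly when $\nu_\lambda(f)\ge\min_{v\in I}\nu_\lambda(v)$ for all $\lambda\in\T$. Thus $J$ is a closed ideal containing $I$. Suppose that $J\ne I$, and let $T$ be multiplication by $\alpha$ on $J/I$. It is invertible and $\|T^n\|\le\omega(n)$ for $n\in\Z$, so \eqref{growth} holds.

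Since $\omega(\pm n)^{1/n}\to1$, the characters of $A_\omega(\T)$ are the evaluations at points of $\T$. So if $\lambda\notin h^0(I)$, then $\alpha-\lambda$ is invertible in $A_\omega(\T)/I$, and multiplication by its inverse preserves the ideal $J/I$. Hence $\Sp T\subset h^0(I)$. Being non-empty, compact and countable, $\Sp T$ has an isolated point $\lambda$. Lemma \ref{eigen} provides $f$ with
$$
f\in J\setminus I,\qquad(\alpha-\lambda)f\in I.
$$

These properties depend only on the coset $f+I$. Choose $f$ in its coset so that $m=\nu_\lambda(f)$ is maximal. We claim that $m=p+1$. Otherwise, since $f\in J$, there is $v\in I$ with $\nu_\lambda(v)\le m\le p$. The function $(\alpha-\lambda)^{m-\nu_\lambda(v)}v\in I$ has order exactly $m$ at $\lambda$. Subtracting a suitable multiple of it from $f$ raises the order, which contradicts maximality.

Now take the polynomials $g_N$ of Lemma \ref{average}. Since $\alpha-\lambda$ divides $g_N(\lambda)-g_N$, we have $(g_N(\lambda)-g_N)f\in I$. These functions converge to $f$. Hence $f\in I$, a contradiction.
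\end{proof}

This completes the proof of the main theorem. The same argument applies to $A_s^+(\T)$ once the negative powers are controlled. The estimate required is \cite[Lemme 3.3]{Ag}, which comes from \cite{At}; we include a proof. Write $m$ for normalized Lebesgue measure on $\T$, and $P_z(\zeta)=(1-|z|^2)/|\zeta-z|^2$ for the Poisson kernel.

\begin{lemma}\label{negative}
Let $I$ be a non-zero proper closed ideal of $A_s^+(\T)$ with $S_I=1$, and let $u$ be the class of $\alpha$ in $A_s^+(\T)/I$. Then $\Sp u=h^0_+(I)\subset\T$, and $\|u^{-n}\|=O(e^{\e\sqrt n})$ for every $\e>0$.
\end{lemma}

\begin{proof}
The characters of $A_s^+(\T)$ are the evaluations on $\overline\D$, which gives the first assertion. Put $R(z)=(z-u)^{-1}$ for $z\in\D$, and take $f\in I$ with $\|f\|_s=1$. Then $f(z)R(z)$ is the class of
$$
\frac{f(z)-f}{z-\alpha}=\sum_{n\ge1}\hat f(n)\sum_{k=0}^{n-1}z^{n-1-k}\alpha^k,
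$$
so $|f(z)|\,\|R(z)\|\le1/(1-|z|)$. Factor $f=BG$, where $B$ is a Blaschke product and $-\log|G(z)|=\int P_z\,d\mu$ for a finite positive measure $\mu$. We majorize the subharmonic function $\log\|GR\|$ by its Poisson integral on the circle of radius $\rho=(1+|z|)/2$. This gives
$$
\log\|R(z)\|\le\int P_z\,d\mu+\log\frac2{1-|z|}+\frac4{1-|z|}\int_\T\log\frac1{|B(\rho\zeta)|}\,dm(\zeta).
$$
The last integral tends to $0$ as $\rho\to1$ \cite[Theorem 15.24]{Ru}. Since $(1-|z|)P_z\le2$, dominated convergence yields
$$
\limsup_{z\to\xi}\,(1-|z|)\log\|R(z)\|\le2\mu(\{\xi\})\qquad(\xi\in\T).
$$
The infimum of $\mu(\{\xi\})$ over all such $f$ is $0$. Otherwise a singular inner function with an atom at $\xi$ would divide $S_I$. By compactness of $\T$, therefore, $\|R(z)\|\le C_\e e^{\e/(1-|z|)}$ for every $\e>0$. Cauchy's inequality for $R(z)=-\sum_{n\ge0}z^nu^{-n-1}$ on the circle $|z|=1-\sqrt{\e/n}$ now gives $\|u^{-n-1}\|\le C_\e e^{3\sqrt{\e n}}$ for large $n$.
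\end{proof}

\begin{theorem}\label{plus}
If $I$ is a non-zero closed ideal of $A_s^+(\T)$ with $S_I=1$ and $h_+^0(I)$ countable, then
$$
I=\{f\in A_s^+(\T):\ f^{(j)}=0\ \text{on }h_+^j(I)\ \text{for }0\le j\le p\}.
$$
\end{theorem}

\begin{proof}
Call the right-hand side $J$ and suppose $J\ne I$. By Lemma \ref{negative}, multiplication by $\alpha$ on $J/I$ has spectrum in $h^0_+(I)\subset\T$ and satisfies \eqref{growth}. The rest of the proof of Theorem \ref{main} applies unchanged with $\omega(n)=(1+|n|)^s$, because it multiplies only by polynomials in $\alpha$.
\end{proof}

\section{Interpolation and operators}

Let $\mathcal A^\infty$ be the space of functions in $\mathcal C^\infty(\T)$ whose Fourier coefficients of negative index vanish. Both are Fr\'echet spaces for the norms $\|\cdot\|_t$, $t\ge0$. In this section we quote three results.
\begin{itemize}
\item[(a)] If a closed set $E$ satisfies $(ATW)$, then for every $f\in\mathcal C^\infty(\T)$ there is $g\in\mathcal A^\infty$ such that $f-g$ vanishes on $E$ with all its derivatives \cite{ATW}.
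\item[(b)] If a closed set $E$ satisfies $(C)$, then it is the zero set of an outer function in $\mathcal A^\infty$ \cite{TW}.
\item[(c)] If $\sum_n\log\omega(n)/(1+n^2)<\infty$, then $A_\omega(\T)$ is regular. Thus, for any two disjoint closed subsets of $\T$, it contains a function equal to $1$ on the first and to $0$ on the second \cite{Ka}.
\end{itemize}
The equivalence of (i) and (ii) below is \cite[Th\'eor\`eme 5.2]{Ag}. Our proof avoids the duality arguments used there, and shows that the single value $s=1$ suffices.

\begin{theorem}\label{operators}
For a non-empty countable closed set $E\subset\T$, the following are equivalent:
\begin{itemize}
\item[(i)] $E$ satisfies $(ATW)$;
\item[(ii)] $E$ satisfies $(C)$, and for each $s\ge0$ there is $t\ge s$ such that $P(s,t,E)$ holds;
\item[(iii)] $E$ satisfies $(C)$, and $P(1,t,E)$ holds for some $t\ge1$.
\end{itemize}
\end{theorem}

\begin{proof}
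(i)$\Rightarrow$(ii). Taking $L=\T$ gives $(C)$. By (a), $\mathcal A^\infty$ maps onto the quotient of $\mathcal C^\infty(\T)$ by the functions vanishing to infinite order on $E$. This map is open. So, given $s$, there are $t\ge s$ and $q_n\in\mathcal A^\infty$ such that $q_n-\alpha^{-n}$ vanishes to infinite order on $E$ and $\|q_n\|_s\le C(1+n)^t$.

Let $T$ satisfy \eqref{growth} and $\Sp T\subset E$. The weight
$$
\omega(n)=(1+n)^s,\qquad\omega(-n)=(1+n)^s\max_{0\le k\le n}\|T^{-k}\|\qquad(n\ge0)
$$
satisfies $(W_s)$ and $(A)$. The map $f\mapsto f(T)=\sum_n\hat f(n)T^n$ is a bounded homomorphism on $A_\omega(\T)$; let $I$ be its kernel. For $\lambda\in\T\setminus E$, (c) provides $f,g\in A_\omega(\T)$ with $fg=0$, $f(\lambda)=1$ and $g=1$ on $E$. Every character of a maximal commutative algebra of operators containing $T$ sends $g(T)$ to $1$. So $g(T)$ is invertible and $f(T)=0$. This shows that $h^0(I)\subset E$.

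By Theorem \ref{main}, $q_n-\alpha^{-n}\in I$. Hence $\|T^{-n}\|=\|q_n(T)\|=O(n^t)$.

(ii)$\Rightarrow$(iii) is immediate.

(iii)$\Rightarrow$(i). Let $I$ be the ideal of functions in $A_1^+(\T)$ that vanish on $E$, and let $u$ be the class of $\alpha$ modulo $I$. By (b), $S_I=1$ and $h^0_+(I)=E$. Lemma \ref{negative} allows us to apply $P(1,t,E)$ to multiplication by $u$. Thus $\|u^{-n}\|=O(n^t)$, and $\|(z-u)^{-1}\|\le C(1-|z|)^{-t-1}$ for $z\in\D$.

Fix $z\in\D$. Choose a representative $g$ of $(z-u)^{-1}$ with at most twice its norm, and put $f=1-(z-\alpha)g\in I$. Then $f(z)=1$. Since the norm of $A_1^+(\T)$ dominates $\sup_{\overline\D}|f'|$, we also have
$$
|f(\zeta)|\le C(1-|z|)^{-t-1}\,d(\zeta,E)\qquad(\zeta\in\T),
$$
with $C$ independent of $z$. The inequality $0=\log|f(z)|\le\int P_z\log|f|\,dm$ gives
$$
\int_\T P_z(\zeta)\log\frac2{d(\zeta,E)}\,dm(\zeta)\le(t+1)\log\frac1{1-|z|}+\log(2C).
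$$
Here $\log(2/d)\ge\log^+(1/d)\ge0$, because $d\le2$. For an arc $L$ with midpoint $\xi$, take $z=(1-|L|/2\pi)\xi$. On $L$ we have $|\zeta-z|\le|L|$, so $P_z(\zeta)\ge1/(2\pi|L|)$, and $(ATW)$ follows.
\end{proof}

\end{document}
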